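\documentclass[11pt,letterpaper]{scrartcl}

\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}

\title{Simpler Approximation for the Uniform Cost-Distance Steiner Tree Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  In the uniform cost-distance Steiner tree problem, a tree is charged for its
  length and for the weighted lengths of its root-sink paths. Foos, Held, and
  Spitzley proved that a $\beta$-approximation for minimum-length Steiner trees
  yields the factor $\beta+\beta/(\sqrt{\beta^2+1}+\beta-1)$ for this problem.

  We give a short, self-contained proof of their theorem. As in their work, a
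  short Steiner tree is split into components that are then attached to the
  root. We split by a new rule that has no threshold parameter. It makes the
  quadratic terms in the reconnection cost cancel, and the Cauchy--Schwarz
  inequality bounds what is left. Given the initial tree, the algorithm is
  deterministic and takes linear time.
\end{abstract}

\section{Introduction}

A tree that distributes a signal, for instance on a chip \cite{Held18}, should
use little wire and should reach its critical sinks on short paths. The
\textsc{Uniform Cost-Distance Steiner Tree Problem} combines the two goals in
one objective.

We are given a root $r$ and a finite set $T$ of sinks, all located in a metric
space $(M,c)$, and delay weights $w\colon T\to\mathbb{R}_{\ge0}$. A solution is
a Steiner tree $A$ for $T\cup\{r\}$, whose additional vertices may be placed
anywhere in $M$. Different vertices may share a location. We want to minimize
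\[
  \cost(A):=c(E(A))+\sum_{t\in T}w(t)\dist_A(r,t),
\]
where $\dist_A$ is the path length in $A$ with respect to $c$. The first
summand is the \textbf{connection cost} and the second is the \textbf{delay
cost}. Let $C_{SMT}$ be the minimum length of a Steiner tree for $T\cup\{r\}$.
Bounding the two summands separately shows that every solution costs at least
\begin{equation}\label{eq:lb}
  C_{SMT}+D,\qquad\text{where}\quad D:=\sum_{t\in T}w(t)\,c(r,t).
\end{equation}

Meyerson, Munagala, and Plotkin \cite{MMP08} derived the first constant
approximation factor from the shallow-light trees of \cite{KRY95}. Khazraei and
Held \cite{KH21} reached $1+\beta$, where $\beta$ is the factor available for
minimum-length Steiner trees. Adapting an idea from \cite{GMM09}, they cut a
subtree off a short Steiner tree when its weight exceeds a threshold $\mu$, and
they attach it directly to the root. Foos, Held, and Spitzley \cite{FHS23} let
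the decision to cut depend also on the costs within the subtree and obtained
Theorem~\ref{thm:main} below. Their factor is $1+1/\sqrt2$ for $\beta=1$, and
it is less than $2.05$ for $\beta=\ln4+\epsilon$ \cite{BGRS13,TZ22}.

Recently, Perner \cite{Perner26} improved the factor to $1.698$ for spanning
instances and to $2.041$ in general. He returns the better of two trees. One
connects sampled sinks directly to the root, and the other connects them in
pairs.

\subsection{Our contribution}

We give a simpler proof of the main theorem of \cite{FHS23}.

\begin{theorem}[Foos, Held, and Spitzley \cite{FHS23}]\label{thm:main}
  Let $\beta\ge1$. A polynomial-time $\beta$-approximation algorithm for the
  minimum-length Steiner tree problem yields a polynomial-time algorithm for
  the \textsc{Uniform Cost-Distance Steiner Tree Problem} with approximation
  factor
  \[
    \beta+\frac{\beta}{\sqrt{\beta^2+1}+\beta-1}.
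  \]
\end{theorem}

As in \cite{FHS23}, the factor comes from the following cost bound.

\begin{theorem}\label{thm:bound}
  Given a Steiner tree $A_0$ for $T\cup\{r\}$ of length $C$, one can
  deterministically compute, in time $\mathcal{O}(|V(A_0)|)$, a tree $A$ on the
  same vertices with
  \[
    \cost(A)\le C+D+\sqrt{2CD}.
  \]
\end{theorem}

Here an arithmetic operation or an evaluation of $c$ counts as one step. If
$A_0$ is found in time $\Lambda$, the total time is $\mathcal{O}(\Lambda+|T|)$,
which matches \cite{FHS23}.

We know of two earlier routes to this cost bound. Both tune a parameter
$\mu=\sqrt{2D/C}$. The proof in \cite{FHS23} makes the tree binary and cuts off
a subtree as soon as it meets a budget depending on $\mu$. Its main work is to
show that the uncut subtrees have weight at most $\mu$, by means of two
auxiliary functions of three variables. The root component is then repaired in
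a separate case analysis.

The second route is contained in the analysis of Perner's directly connected
tree \cite{Perner26}. The weights are laid out on an interval in depth-first
order, and gates are placed at spacing $\mu$ with a random offset. One bounds
the expected imbalance between weight and gate capacity below each edge,
transports the weights to the gates, and passes to a shortest-path tree.
Finally, the algorithm is derandomized by checking all relevant gate
configurations.

Our proof needs no parameter, no bound on the weight of a component, no degree
reduction, and no repair of the root component. It also needs no sampling,
transport argument, or derandomization. We keep the split-and-reconnect scheme
and the averaging over ports from \cite{KH21}, and the idea of a cost-dependent
cutting rule from \cite{FHS23}. The new ingredients are the rule
\eqref{eq:rule} and the cancellation \eqref{eq:cancel} that it produces.

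Section~\ref{sec:scheme} describes the scheme and proves the averaging bound.
Section~\ref{sec:new} contains the new rule and the proofs of both theorems.
Section~\ref{sec:conclusion} closes with some remarks.

\section{The split-and-reconnect scheme}\label{sec:scheme}

Orient $A_0$ away from $r$, let $V:=V(A_0)$, and put $w(v):=0$ for
$v\in V\setminus T$. For $v\ne r$, let $e_v$ be the edge entering $v$ and let
$c_v:=c(e_v)$. Put $c_r:=0$. We write $\dist$ for the path length in the
undirected tree $A_0$.

Deleting some edges of $A_0$ leaves a branching $F$. Let $B_v$ consist of $v$
and its descendants in $F$, and define
\[
  W_v:=\sum_{t\in B_v}w(t),\qquad
  D_v:=\sum_{t\in B_v}w(t)\,c(r,t),\qquad
  Q_v:=\sum_{u\in B_v\setminus\{v\}}c_uW_u^2 .
\]
The components of $F$ are the \textbf{root component} $B_r$ and the
\textbf{cut-off components} $B_v$, one for each deleted edge $e_v$.

To obtain a tree $A$ again, we choose a \textbf{port} $s$ in every cut-off
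component $B_v$ and add the edge $\{r,s\}$. The length of this edge plus the
delay cost of the sinks in $B_v$ is
\[
  g_v(s):=(1+W_v)\,c(r,s)+\sum_{t\in B_v}w(t)\dist(s,t).
\]
Thus $\cost(A)$ is the sum of $c(E(F))$, the delay cost of the root component,
and the values $g_v(s)$ of the chosen ports.

The following estimate is due to Khazraei and Held. It was made explicit in
\cite[Lemma~3.1]{FHS23}.

\begin{lemma}[Khazraei and Held \cite{KH21}]\label{lem:port}
  Every cut-off component $B_v$ with $W_v>0$ satisfies
  \[
    \min_{s\in B_v}g_v(s)\le
    D_v+\frac{1}{W_v}\Bigl(D_v+2\sum_{u\in B_v\setminus\{v\}}c_uW_u(W_v-W_u)\Bigr).
  \]
\end{lemma}

\begin{proof}
  The right-hand side is the average of $g_v(s)$ with coefficients $w(s)/W_v$.
  Indeed, the average of $c(r,s)$ is $D_v/W_v$. Moreover, an edge $e_u$ of the
  component lies on the $s$-$t$-path if and only if exactly one of $s$ and $t$
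  is in $B_u$. Hence
  \[
    \sum_{s,t\in B_v}w(s)w(t)\dist(s,t)
    =2\sum_{u\in B_v\setminus\{v\}}c_uW_u(W_v-W_u).\qedhere
  \]
\end{proof}

\section{Simplifying the algorithm and its analysis}\label{sec:new}

The parenthesis in Lemma~\ref{lem:port} contains $D_v$ and the quadratic terms
$-2Q_v$. We would like them to cancel. So we grow each component upwards and
stop on the edge along which $2Q$ overtakes $D$.

\subsection{Splitting without a threshold}

Algorithm~\ref{alg} implements this idea. When it visits $v$, all edges below
$v$ have been decided. Therefore $B_v$, $W_v$, $D_v$, and $Q_v$ already have
their final values. From now on, these symbols refer to the final branching.

\begin{algorithm}[ht]
  \textbf{Step 1 (split):}
  Start with $F:=A_0$ and visit the vertices $v\ne r$, children before parents.
  Delete $e_v$ from $F$ if
  \begin{equation}\label{eq:rule}
    2\,(Q_v+c_vW_v^2)>D_v .
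  \end{equation}

  \textbf{Step 2 (reconnect):}
  For every deleted edge $e_v$, add an edge $\{r,s\}$, where $s\in B_v$
  minimizes $g_v(s)$. Return the resulting tree $A$.
  \caption{Splitting and reconnecting a Steiner tree $A_0$.}
  \label{alg}
\end{algorithm}

For the analysis, we count each deleted edge only up to the point at which the
two sides of \eqref{eq:rule} are equal.

\begin{lemma}\label{lem:balance}
  There are numbers $\ell_u\in[0,c_u]$ for $u\in V$, with $\ell_u=c_u$ whenever
  $e_u$ is kept, such that every component $B_v$ of $F$ satisfies
  \begin{equation}\label{eq:balance}
    2\sum_{u\in B_v}\ell_uW_u^2\le D_v .
  \end{equation}
  For every cut-off component, equality holds and $W_v>0$.
\end{lemma}

\begin{proof}
  Let $v\in V$. No child $u$ of $v$ in $F$ satisfies \eqref{eq:rule}. Summing
  over these children gives
  \[
    2Q_v=\sum_u 2\,(Q_u+c_uW_u^2)\le\sum_u D_u\le D_v .
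  \]
  For $v=r$ this is \eqref{eq:balance}, with $\ell_r=0$. If $e_v$ is deleted,
  then $2Q_v\le D_v<2(Q_v+c_vW_v^2)$. So $W_v>0$, and we can choose
  $\ell_v\in[0,c_v)$ with $D_v=2(Q_v+\ell_vW_v^2)$. This is \eqref{eq:balance}
  with equality.
\end{proof}

\begin{lemma}\label{lem:cost}
  The tree returned by Algorithm~\ref{alg} satisfies
  $\cost(A)\le C+D+2\sum_{u\in V}\ell_uW_u$.
\end{lemma}

\begin{proof}
  Let $B_v$ be a cut-off component. In the sum in Lemma~\ref{lem:port} we have
  $c_u=\ell_u$, and we may include $u=v$ because that term is zero. Using
  equality in \eqref{eq:balance}, we get
  \begin{equation}\label{eq:cancel}
    \min_{s\in B_v}g_v(s)
    \le D_v+\frac{2}{W_v}\sum_{u\in B_v}\ell_u\bigl(W_u^2+W_u(W_v-W_u)\bigr)
    = D_v+2\sum_{u\in B_v}\ell_uW_u .
  \end{equation}
  In the root component, an edge $e_u$ is used by exactly the sinks in $B_u$.
  So the delay cost of this component is $\sum_{u\in B_r}\ell_uW_u$, which is
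  at most the right-hand side of \eqref{eq:cancel} for $v=r$. Summing over all
  components and adding $c(E(F))\le C$ proves the lemma.
\end{proof}

The implementation follows \cite[Appendix~D]{FHS23}.

\begin{lemma}\label{lem:time}
  Algorithm~\ref{alg} can be carried out in $\mathcal{O}(|V|)$ steps.
\end{lemma}

\begin{proof}
  In Step~1 we use the recursions
  \[
    W_v=w(v)+\sum_uW_u,\qquad
    D_v=w(v)\,c(r,v)+\sum_uD_u,\qquad
    Q_v=\sum_u(Q_u+c_uW_u^2),
  \]
  where $u$ ranges over the children of $v$ in $F$. In Step~2, moving the port
  of $B_v$ along an edge $e_u=(x,u)$ of the component changes $g_v$ by
  \[
    g_v(u)-g_v(x)=(1+W_v)\bigl(c(r,u)-c(r,x)\bigr)+c_u(W_v-2W_u).
  \]
  Hence one top-down pass through $B_v$ finds a best port.
\end{proof}

\subsection{Proving Theorem~\ref{thm:bound} and Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
  We have $\sum_{u\in V}\ell_u\le C$. Summing \eqref{eq:balance} over all
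  components gives $\sum_{u\in V}\ell_uW_u^2\le D/2$. By the Cauchy--Schwarz
  inequality,
  \[
    2\sum_{u\in V}\ell_uW_u
    \le2\Bigl(\sum_{u\in V}\ell_u\Bigr)^{1/2}
        \Bigl(\sum_{u\in V}\ell_uW_u^2\Bigr)^{1/2}
    \le\sqrt{2CD}.
  \]
  The theorem now follows from Lemmas~\ref{lem:cost} and~\ref{lem:time}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Apply Theorem~\ref{thm:bound} to a Steiner tree of length
  $C\le\beta C_{SMT}$. The positive numbers
  \[
    a:=\tfrac12\bigl(\sqrt{\beta^2+1}-\beta+1\bigr)
    \qquad\text{and}\qquad
    b:=\tfrac12\bigl(\sqrt{\beta^2+1}+\beta-1\bigr)
  \]
  satisfy $2ab=\beta$ and $\beta+a=1+b$. By the inequality of arithmetic and
  geometric means,
  \[
    \cost(A)\le\beta C_{SMT}+D+2\sqrt{aC_{SMT}\cdot bD}
    \le(\beta+a)\,C_{SMT}+(1+b)\,D .
  \]
  This is $\beta+a$ times the lower bound \eqref{eq:lb}, and
  $\beta+a=\beta+\frac{\beta}{2b}$ is the claimed factor.
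\end{proof}

\section{Conclusion}\label{sec:conclusion}

With the rule \eqref{eq:rule}, the approximation factor of \cite{FHS23} follows
from one weighted average and the Cauchy--Schwarz inequality, and the running
time remains linear. Algorithm~\ref{alg} only adds, subtracts, multiplies, and
compares. Zero lengths, zero weights, and vertices of high degree need no
special treatment.

Two further statements of \cite{FHS23} follow at once. First, since
$\sqrt{2CD}\le\frac\mu2C+\frac1\mu D$, our single tree meets their bound
$(1+\frac\mu2)C+(1+\frac1\mu)D$ for all $\mu>0$ simultaneously. Second,
starting from a minimum-length Steiner tree shows that the optimum is at most
$1+1/\sqrt2$ times the lower bound \eqref{eq:lb}.

By \cite[Theorem~2.1]{FHS23}, there are instances on which the ratio of the
optimum to \eqref{eq:lb} tends to $1+1/\sqrt2$. So the constant $2$ under the
square root in Theorem~\ref{thm:bound} cannot be lowered. The smaller factors
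of \cite{Perner26} rely on a comparison with an optimum tree, and we do not
reprove them. It would be interesting to know whether pairwise reconnection can
also be driven by a parameter-free rule.

\end{document}
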